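# Counting Subtournaments beyond the Clique-Minor Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of counting the copies of a fixed tournament $T$ of order $k$ in a large tournament. Döring, Houdaigoui, Picasarri-Arrieta, and Wellnitz [DHPW25] proved that, for every $T$, this problem is at least as hard as counting $\lfloor 3k/4\rfloor$-cliques. Their reduction uses a clique minor in the complement of a matching, and no such minor gives a constant above $3/4$.

We raise the constant to $4/5$. For every $T$, counting copies of $T$ is at least as hard as counting $\lfloor 4k/5\rfloor$-cliques, up to a factor $n^{o(k)}$. The reduction is deterministic and uses the counting algorithm as a black box. It replaces the minor by a tensor restriction.

We also show that the transitive tournament is the easiest pattern of its order, and that no reduction of our kind gives a constant above $5/6$.

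## 1 Introduction

Cliques are the usual benchmark for the cost of counting a small *pattern* in a large *host*. We use this benchmark when both pattern and host are tournaments. For a fixed tournament $T$, we consider the following problem.

> $\#\mathrm{IndSub}_{\mathrm{To}}(\{T\})$
> **Input:** A tournament $G$ of order $n$.
> **Output:** The number of sets $A\subseteq V(G)$ with $G[A]\cong T$.

We write $\#\mathrm{Clique}_r$ for the problem of counting $r$-cliques in an undirected graph, and $\mathrm{cx}(P)$ for the infimum of all $\gamma$ such that $P$ has an $O(n^\gamma)$-time algorithm. As in [DHPW25], all algorithms read their whole input, so $\gamma\ge2$. We abbreviate $\mathrm{cx}(\#\mathrm{IndSub}_{\mathrm{To}}(\{T\}))$ to $\mathrm{cx}(T)$.

A tournament of order $k$ is never harder to count than a $k$-clique. Yuster [Yus25] showed that almost all of them are at least as hard to count as a clique of order $k-O(\log k)$ is to detect. This leaves the following question.

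*How much of the hardness of the $k$-clique is present in every tournament of order $k$?*

To our knowledge, the best answer so far is the fine-grained main theorem of [DHPW25]. It turns an $O(n^\gamma)$-time algorithm for any $T$ of order $k$ into an $O(n^\gamma)$-time algorithm for $\#\mathrm{Clique}_{\lfloor 3k/4\rfloor}$. Thus an exponent of $\gamma$ pays for $\lfloor 3k/4\rfloor$ clique vertices. We show that it pays for more than $4k/5-1$.

**Main Theorem 1 (Stronger lower bounds for all tournaments).** *Let $T$ be a tournament of order $k\ge6$, and set*
$$m:=\lfloor k/2\rfloor,\qquad \ell:=k(m-1),\qquad s_k:=\frac{4k(m-2)}{5m-9}.$$
*If $\#\mathrm{IndSub}_{\mathrm{To}}(\{T\})$ can be computed in time $O(n^\gamma)$, then for every $\varepsilon>0$ the problem $\#\mathrm{Clique}_\ell$ can be computed in time $O(n^{\gamma\ell/s_k+\varepsilon})$.*

*We have $s_k>4k/5-1$ for all $k\ge6$, and $s_k>3k/4$ for all $k\ge12$.*

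Unlike the reduction of [DHPW25], ours starts from a clique that is larger than the pattern. To compare the two, let
$$\kappa:=\inf_{r\ge2}\frac{\mathrm{cx}(\#\mathrm{Clique}_r)}{r}.$$
A standard argument gives $\mathrm{cx}(\#\mathrm{Clique}_r)=\kappa r+o(r)$; see Section 4.3. Hence the lower bound of [DHPW25] equals $\frac34\kappa k+o(k)$.

**Corollary 1.1 (From $3/4$ to $4/5$).** *Every tournament $T$ of order $k\ge6$ satisfies $\mathrm{cx}(T)\ge(4k/5-1)\kappa$ and*
$$\mathrm{cx}(\#\mathrm{Clique}_{\lfloor4k/5\rfloor})-o(k)\ \le\ \mathrm{cx}(T)\ \le\ \mathrm{cx}(\#\mathrm{Clique}_k),$$
*where the error term depends only on $k$.*

The gain in the exponent is linear in $k$, unless $r$-cliques can be counted in time $n^{o(r)}$.

One would like to replace $4k/5$ by $k-1$, or at least by $k-o(k)$. We do not settle this for general reductions, but we rule it out for a class that contains both clique minors and our construction. Both reductions go through $\#\text{cp-Sub}(\{\overline M_k\})$, the problem of counting color-prescribed copies of the *anti-matching* $\overline M_k$. Both are described by a *layout* (Definition 4.1), whose *value* is the number of clique vertices that an exponent of $\gamma$ pays for.

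**Main Theorem 2 (Limits of the approach).**

1. *The transitive tournament $\mathrm{TT}_k$ satisfies $\mathrm{cx}(\mathrm{TT}_k)=\mathrm{cx}(\#\text{cp-Sub}(\{\overline M_k\}))\le\mathrm{cx}(T)$ for every tournament $T$ of order $k$.*
2. *Every layout in $\overline M_k$ has value at most $5k/6+o(k)$.*

By the first part, a bound for all tournaments loses nothing by going through the anti-matching. By the second part, the best constant for layouts lies between $4/5$ and $5/6$.

### 1.1 Related Work

Lower bounds for pattern problems are commonly derived from minors and their fractional versions; see Marx [Mar10], Dalirrooyfard and Vassilevska Williams [DV22], and Fan, Koutris, and Zhao [FKZ23]. These reductions represent a clique vertex by a connected set of pattern vertices.

Our tools come from algebraic complexity. The asymptotic rank of graph tensors was studied by Christandl, Vrana, and Zuiddam [CVZ19] and by Brand et al. [BCK+26]. Building on OpenAI's bound $\omega\le9/4$ for the matrix multiplication exponent [Ope26], Zhou [Zho26] proved the bound for complete graphs that we use (Theorem 3.3).

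We also enforce linear equations through quadratic weights. This device appears in the work of Strassen [Str87], Abboud, Lewi, and Williams [ALW14], and Vrana and Christandl [VC17], and in the separation lemma of [Ope26]. Sending one difference to serve two receivers is the basic idea of network coding [ACLY00]. Our contribution is to combine these tools into a reduction between counting problems that goes past the minor bound.

Nešetřil and Poljak [NP85] showed that $\kappa\le\omega/3$. Our results do not depend on the value of $\kappa$. We state no consequences of the Exponential Time Hypothesis, since its refutation has been announced (see the discussion in [ALP+26]).

## 2 Technical Overview

For simplicity, let $k=2m$. The anti-matching has vertices $a_1,b_1,\dots,a_m,b_m$, and its only non-edges are the pairs $a_ib_i$.

**Why minors stop at $3/4$.** Suppose that $\ell$ clique vertices are represented by connected sets that pairwise intersect or are adjacent, with each pattern vertex in at most $\rho$ sets. The reduction then builds a host of order $O(n^\rho)$. The singletons $\{a_i\}$ and $\{b_i\}$ cannot both occur, so at most $\rho k/2$ of the sets are singletons. Counting incidences gives $2\ell-\rho k/2\le\rho k$, that is, $\ell/\rho\le3k/4$.

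**Delivering an index to a single edge.** Think of the edges of $\overline M_k$ as parties that test adjacencies. An index stored at a pattern vertex is visible to all incident edges. To compare an index stored at $a_i$ with those stored at $b_i$, a minor stores it at a second vertex. This shows the index to about $k$ further edges, although a single edge at $b_i$ would suffice.

We deliver it to a single edge instead. We cut the index into digits and send each digit along a route
$$a_ib_j\ \longrightarrow\ a_wb_j\ \longrightarrow\ a_wb_i .$$
Each hop uses a *link*, which is a summation index shared by just two edges. Two savings make these hops affordable.

- One link carries a digit in each direction at the same time (Lemma 4.3).
- The links between all pairs among $t$ edges at a vertex take the space of $t^2/4$ digits, rather than $\binom t2$ (Theorem 3.3).

Each vertex then spends about $m^2$ digits on clique vertices and about $m^2/4$ digits on links, which gives the fraction $4/5$. With only one of the two savings, the same routes would give $2/3$.

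## 3 Preliminaries

We write $[n]:=\{1,\dots,n\}$. Logarithms have base $2$.

**Graphs.** For a vertex $v$, we write $\partial v$ for the set of edges incident to $v$. The anti-matching $\overline M_k$ is the graph on $[k]$ whose non-edges are $\{2i-1,2i\}$ for $i\le\lfloor k/2\rfloor$.

For a graph $H$ on $[k]$, the input of $\#\text{cp-Sub}(\{H\})$ is a graph with vertex classes $V_1,\dots,V_k$. The output is the number of tuples $(u_1,\dots,u_k)\in V_1\times\dots\times V_k$ such that $u_iu_j$ is an edge for all $ij\in E(H)$.

**Theorem 3.1 (Tournaments are as hard as anti-matchings, [DHPW25, Section 5.1]).** *Let $T$ be a tournament of order $k$. If $\#\mathrm{IndSub}_{\mathrm{To}}(\{T\})$ can be computed in time $O(n^\gamma)$, then so can $\#\text{cp-Sub}(\{\overline M_k\})$.*

**Tensors.** Fix a finite set $E$ of *parties*. A tensor is an element of $\bigotimes_{e\in E}V_e$, where each $V_e$ is a finite-dimensional space over $\mathbb Q$. In the product $A\otimes B$, each party holds the tensor product of its two spaces. We write $A\ge B$, and call $B$ a *restriction* of $A$, if $B=(\bigotimes_eL_e)A$ for some linear maps $L_e$.

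For a nonempty set $S\subseteq E$, let
$$\langle n\rangle_S:=\sum_{x\in[n]}\ \bigotimes_{e\in S}|x\rangle ,$$
where $|x\rangle$ is a standard basis vector and the parties outside $S$ have one-dimensional spaces. Non-integral sizes are rounded up. We say that $S$ *holds an index* of size $n$. If $|S|=2$, we call the index a *link*.

Indices held by the same set merge: $\langle n\rangle_S\otimes\langle n'\rangle_S\cong\langle nn'\rangle_S$ for integers $n,n'$. Parties may also discard values or forget an index, so $\langle n\rangle_S\ge\langle n'\rangle_{S'}$ whenever $n\ge n'$ and $S\supseteq S'\neq\emptyset$. The *rank* of $A$ is the least $r$ with $\langle r\rangle_E\ge A$.

For sequences of tensors, we write $A_n\gtrsim B_n$ if $\langle r_n\rangle_E\otimes A_n\ge B_n$ for some $r_n=n^{o(1)}$. This relation is transitive and compatible with products. It absorbs a factor $n^{o(1)}$ in the size of any index.

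A set $F\subseteq E$ *splits* $S$ if $S$ meets both $F$ and $E\setminus F$. The *$F$-rank* of a tensor is its rank as a matrix with rows belonging to $F$ and columns belonging to $E\setminus F$. It is multiplicative and does not increase under restriction. The $F$-rank of $\langle n\rangle_S$ is $n$ if $F$ splits $S$, and $1$ otherwise.

We use the following standard form of interpolation.

**Lemma 3.2 (Keeping the terms of weight zero).** *Give integer weights to the basis vectors of each party. Suppose that every nonzero term of $A$ has total weight in $\{0,\dots,D\}$, and let $B$ be the sum of the terms of weight zero. Then $\langle D+1\rangle_E\otimes A\ge B$.*

*Proof.* For $z\ne0$, scale each basis vector of weight $w$ by $z^w$. The resulting tensor $A(z)$ is a polynomial in $z$ of degree at most $D$ with constant term $B$. Hence $B=\sum_{z=1}^{D+1}c_zA(z)$ for some rationals $c_z$. All parties read $z$ from $\langle D+1\rangle_E$ and apply their scaling, one party also multiplies by $c_z$, and all forget $z$. ∎

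**Theorem 3.3 (Links in a complete graph, [Zho26, Theorem 4.10]).** *For every set $S$ of $t\ge2$ parties,*
$$\langle n^{t^2/4}\rangle_S\ \gtrsim\bigotimes_{\{e,e'\}\in\binom S2}\langle n\rangle_{\{e,e'\}}.$$

For completeness, we give a proof in Appendix A.

## 4 Hardness of Counting Tournaments via Tensor Restrictions

We first show that suitable restrictions yield reductions from clique counting. We then construct such a restriction for the anti-matching.

### 4.1 Counting Cliques via Layouts

Let $H$ be a connected graph, and let its edge set $E$ be the set of parties. Put
$$H(N):=\bigotimes_{v\in V(H)}\langle N\rangle_{\partial v}.$$
Pairing this tensor with one $N\times N$ table $f_e$ for each edge gives
$$H(N)[f]=\sum_{u\in[N]^{V(H)}}\ \prod_{vw\in E}f_{vw}(u_v,u_w).$$
For tables with entries in $\{0,1\}$, this is an instance of $\#\text{cp-Sub}(\{H\})$ with classes of size $N$.

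**Definition 4.1 (Layouts and their value).** A *layout* of $\ell\ge2$ clique vertices in $H$ with *cost* $\rho>0$ is a family of pairwise intersecting sets $S_1,\dots,S_\ell\subseteq E$, each of size at least two, such that
$$H(n^\rho)\ \gtrsim\ K(n):=\bigotimes_{a\in[\ell]}\langle n\rangle_{S_a}.$$
Its *value* is $\ell/\rho$.

The connected sets from Section 2 give a layout of cost $\rho$. To see this, let $S_a$ consist of all edges incident to the $a$-th set. Each vertex of that set stores a copy of the $a$-th index, and the edges inside the set discard the terms in which the copies differ.

**Lemma 4.2 (Layouts yield reductions).** *Suppose that $H$ has a layout of $\ell$ clique vertices with cost $\rho$, and that $\#\text{cp-Sub}(\{H\})$ can be computed in time $O(n^\gamma)$. Then $\#\mathrm{Clique}_\ell$ can be computed in time $O(n^{\gamma\rho+\varepsilon})$ for every $\varepsilon>0$.*

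*Proof.* Set $\eta:=\varepsilon/(2\gamma)$. Since $H$ is connected, we have $H(r)\ge\langle r\rangle_E$: each edge discards the terms in which its two indices differ. The factor hidden in $\gtrsim$ can therefore be moved into $H$. Hence there are fixed integers $n_0\ge2$ and $N_0\le n_0^{\rho+\eta}$ with $H(N_0)\ge K(n_0)$. Clearing denominators, we obtain fixed integer matrices $L_e$ and an integer $c\ge1$ with
$$\Big(\bigotimes_eL_e\Big)H(N_0)=c\,K(n_0).$$
Let $d_e$ be the number of sets $S_a$ that contain $e$. As $|S_a|\ge2$, comparing $\{e\}$-ranks gives $n_0^{d_e}\le N_0^2$.

Let $G$ be a graph of order $n$. Set $t:=\lceil\log_{n_0}n\rceil$ and $N:=N_0^t=O(n^{\rho+\eta})$. Add isolated vertices until $G$ has order $n_0^t$. For each $e$, define a table $g_e$ on the tuples $(x_a)_{a:\,e\in S_a}$ of vertices of $G$. Its entry is $1$ if these vertices are pairwise adjacent, and $0$ otherwise.

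Any two sets $S_a$ intersect, so every pair of indices is tested by some table. Thus $K(n_0^t)[g]$ is $\ell!$ times the number of $\ell$-cliques in $G$. The $t$-th power of the identity above gives
$$c^t\,K(n_0^t)[g]=H(N)[f],\qquad\text{where } f_e:=(L_e^{\mathsf T})^{\otimes t}g_e .$$

We compute $f_e$ by applying $L_e^{\mathsf T}$ to one of the $t$ factors at a time. Every intermediate table has at most $N^2$ entries, each of $O(\log n)$ bits. This takes time $N^2(\log n)^{O(1)}$.

Finally, write each $f_e$ as a combination of $O(\log n)$ tables with entries in $\{0,1\}$ and coefficients $\pm2^j$. By multilinearity, $H(N)[f]$ is determined by $O((\log n)^{|E|})$ instances of $\#\text{cp-Sub}(\{H\})$ of order $O(N)$. Since $\gamma\ge2$, the total time is $N^\gamma(\log n)^{O(1)}=O(n^{\gamma\rho+\varepsilon})$. ∎

### 4.2 A Better Layout in the Anti-Matching

#### Step 1: Using a Link in Both Directions

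Two parties can exchange two indices over a single link, provided that some third party already holds both indices.

**Lemma 4.3 (Exchanging two indices).** *Let $S,S'\subseteq E$ intersect, and let $e\in S\setminus S'$ and $e'\in S'\setminus S$. Then*
$$\langle n\rangle_S\otimes\langle n\rangle_{S'}\otimes\langle n\rangle_{\{e,e'\}}\ \gtrsim\ \langle n\rangle_{S\cup\{e'\}}\otimes\langle n\rangle_{S'\cup\{e\}}.$$

*Proof.* Let $n\ge 2$, and set $L:=\lceil\sqrt{\log n}\,\rceil$ and $q:=\lceil n^{1/L}\rceil$. Identify $[n]$ with a set $X\subseteq\{0,\dots,q-1\}^L$. The set $P:=\{-(q-1),\dots,q-1\}^L$ has at most $4^Ln=n^{1+o(1)}$ elements, so we may let the link range over $P$.

The terms on the left are now indexed by $(x,y,p)\in X\times X\times P$, where $S$ holds $x$, the set $S'$ holds $y$, and $e,e'$ hold $p$. Choose $o\in S\cap S'$ and consider the identity
$$\|p-(x-y)\|^2=\underbrace{\|p\|^2-2\,p\cdot x}_{\text{known to }e}+\underbrace{2\,p\cdot y}_{\text{known to }e'}+\underbrace{\|x-y\|^2}_{\text{known to }o}.$$
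We use the three summands as weights at $e$, $e'$, and $o$, and weight zero at all other parties. The total weight of a term lies between $0$ and $4Lq^2=n^{o(1)}$. By Lemma 3.2, we may keep exactly the terms with $p=x-y$. There is one such term for each pair $(x,y)$.

Party $e$ now replaces $(x,p)$ by $(x,x-p)$, and party $e'$ replaces $(y,p)$ by $(y+p,y)$. On the remaining terms both hold $(x,y)$, as required. ∎

#### Step 2: Routing the Digits

We arrange the exchanges so that the links at each vertex form a complete graph.

**Theorem 4.4 (A layout of value $s_k$).** *Let $k\ge6$ and $m=\lfloor k/2\rfloor$. The graph $\overline M_k$ has a layout of $\ell=k(m-1)$ clique vertices with cost*
$$\rho=(m-1)+\frac{(m-1)^2}{4(m-2)}=\frac{\ell}{s_k}.$$

*Proof.* Write $a_ib_i$, for $i\in[m]$, for the non-edges of $\overline M_k$. If $k$ is odd, there is one further vertex, which is adjacent to all others. The layout consists of

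- the sets $\partial a_i\cup\{a_wb_i\}$ for all distinct $i,w\in[m]$, and
- $m-1$ copies of $\partial v$ for each vertex $v\notin\{a_1,\dots,a_m\}$.

These are $k(m-1)$ sets, each of size at least two. The sets $\partial u$ and $\partial v$ intersect unless $\{u,v\}=\{a_i,b_i\}$ for some $i$. In that case, $\partial a_i\cup\{a_wb_i\}$ and $\partial b_i$ share the edge $a_wb_i$. Hence the family is pairwise intersecting.

It remains to construct the restriction. Set $d:=\lceil n^{1/(m-2)}\rceil$, and call an index of size $d$ a *digit*. By the choice of $\rho$, every vertex $v$ satisfies
$$\langle n^\rho\rangle_{\partial v}\ \gtrsim\ \langle d\rangle_{\partial v}^{\otimes(m-1)(m-2)}\otimes\langle d^{(m-1)^2/4}\rangle_{\partial v}.\tag{1}$$

*Links.* We apply Theorem 3.3 with $t=m-1$ to the last factor of (1).

- At each $b_j$, we obtain a link of size $d$ between any two of the edges $a_ib_j$ with $i\ne j$.
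- At each $a_w$, we obtain a link of size $d$ between any two of the edges $a_wb_j$ with $j\ne w$.

*Digits.* For $v\notin\{a_1,\dots,a_m\}$, we merge the digits in (1) into $m-1$ indices of size $d^{m-2}\ge n$. This provides the sets of the second kind. We name the digits held by $\partial a_i$ as $x_{iwj}$, where $w,j\in[m]$ and $i,w,j$ are pairwise distinct. There are exactly $(m-1)(m-2)$ such names for each $i$.

*First round.* Fix $j$ and an unordered pair $\{i,w\}\subseteq[m]\setminus\{j\}$. The edge $a_ib_j$ holds $x_{iwj}$, the edge $a_wb_j$ holds $x_{wij}$, and the edge $a_ia_w$ holds both. We apply Lemma 4.3 to these two digits and the link between $a_ib_j$ and $a_wb_j$.

Over all choices, each digit $x_{iwj}$ and each link at a vertex $b_j$ is used exactly once. Afterwards, $x_{iwj}$ is held by $\partial a_i\cup\{a_wb_j\}$.

*Second round.* Fix $w$ and an unordered pair $\{i,j\}\subseteq[m]\setminus\{w\}$. The edge $a_wb_j$ now holds $x_{iwj}$, the edge $a_wb_i$ holds $x_{jwi}$, and the edge $a_ia_j$ holds both. We apply Lemma 4.3 to these two digits and the link between $a_wb_j$ and $a_wb_i$.

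Each digit $x_{iwj}$ and each link at a vertex $a_w$ is used exactly once. Afterwards, $x_{iwj}$ is held by $\partial a_i\cup\{a_wb_j,a_wb_i\}$.

Finally, the edge $a_wb_j$ forgets $x_{iwj}$. For fixed $i$ and $w$, the $m-2$ digits $x_{iwj}$ are then held by the same set $\partial a_i\cup\{a_wb_i\}$. They merge into one index of size at least $n$, which provides the sets of the first kind. We used $\gtrsim$ a number of times that depends only on $k$, so the theorem follows. ∎

### 4.3 The Hardness Result for Tournaments

*Proof of Main Theorem 1.* Theorem 3.1 gives an $O(n^\gamma)$-time algorithm for $\#\text{cp-Sub}(\{\overline M_k\})$. Theorem 4.4 and Lemma 4.2 turn it into an $O(n^{\gamma\ell/s_k+\varepsilon})$-time algorithm for $\#\mathrm{Clique}_\ell$.

Since $k\le2m+1$ and $m\ge3$, we have
$$\frac{4k}5-s_k=\frac{4k}{5(5m-9)}<1 .$$
Further, $s_k>3k/4$ is equivalent to $16(m-2)>3(5m-9)$, that is, to $m\ge6$. ∎

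*Proof of Corollary 1.1.* Main Theorem 1 gives $\kappa\ell\le\mathrm{cx}(\#\mathrm{Clique}_\ell)\le\mathrm{cx}(T)\,\ell/s_k$. Hence $\mathrm{cx}(T)\ge s_k\kappa\ge(4k/5-1)\kappa$.

Next, we recall the grouping argument of [NP85]. For $r\ge h\ge2$, divide $r$ positions into $h$ nonempty groups of size at most $\lceil r/h\rceil$. Form an $h$-partite graph whose parts consist of the ordered cliques that fill one group, and join two such cliques if they are disjoint and their union is a clique. Its $h$-cliques correspond to the ordered $r$-cliques of the input, so
$$\mathrm{cx}(\#\mathrm{Clique}_r)\le\lceil r/h\rceil\cdot\mathrm{cx}(\#\mathrm{Clique}_h).$$
As $h$ is arbitrary, we get $\mathrm{cx}(\#\mathrm{Clique}_r)=\kappa r+o(r)$. Taking $r=\lfloor4k/5\rfloor$ proves the second lower bound.

For the upper bound, let $V(T)=[k]$ and let $G$ be a tournament. On $V(G)\times[k]$, join $(u,i)$ and $(v,j)$ whenever $(u,v)\in E(G)$ and $(i,j)\in E(T)$. This graph has exactly $|\mathrm{Aut}(T)|$ cliques of order $k$ for each copy of $T$ in $G$. ∎

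## 5 The Limits of Our Approach

### 5.1 Transitive Tournaments Are the Easiest to Count

*Proof of Main Theorem 2(1).* By Theorem 3.1, it suffices to count copies of $\mathrm{TT}_k$ using an algorithm for $\#\text{cp-Sub}(\{\overline M_k\})$.

Let $G$ be a tournament, and let $t_r$ be the number of its transitive subtournaments of order $r$. Let $h_r$ be the number of tuples $(v_1,\dots,v_r)\in V(G)^r$ such that $(v_i,v_j)\in E(G)$ for every edge $ij$ of $\overline M_r$ with $i<j$. Then $h_r$ is the answer to an instance of $\#\text{cp-Sub}(\{\overline M_r\})$ on $V(G)\times[r]$. For $r\le k$, we turn it into an instance for $\overline M_k$ by adding $k-r$ classes, each consisting of one vertex adjacent to all others.

In a tuple counted by $h_r$, the only entries that can coincide are $v_{2i-1}$ and $v_{2i}$. If this happens for exactly $j$ values of $i$, the entries induce a transitive tournament of order $r-j$. Conversely, this tournament and the $j$ values determine the tuple up to the order inside each remaining pair. With $p:=\lfloor r/2\rfloor$, we obtain
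$$h_r=\sum_{j=0}^{p}\binom pj2^{p-j}\,t_{r-j}.$$
This triangular system determines $t_k$ from $h_1,\dots,h_k$. ∎

### 5.2 No Layout Exceeds $5/6$

*Proof of Main Theorem 2(2).* A layout in $\overline M_k$ is also a layout in $\overline M_{k+1}$ with the same cost, so we may assume that $k$ is even. Write $v'$ for the unique non-neighbor of $v$, and call $\{v,v'\}$ a *pair*. All error terms below refer to $k\to\infty$ and are uniform over layouts.

Let $S_1,\dots,S_\ell$ be a layout of cost $\rho$. We may assume that $\ell/\rho\ge k/2$. Give each set mass $1/\rho$, so that the total mass is the value. A vertex set $U$ *hits* $S_a$ if some edge of $S_a$ has both ends in $U$.

**Claim 5.1.** *Every $S_a$ has at least $k/4$ edges. For every $U$, the sets hit by $U$ have total mass at most $|U|+o(k)$.*

*Proof of the claim.* Let $F$ be a set of edges inside $U$. It can split $\partial v$ only if $v\in U$. Comparing $F$-ranks in Definition 4.1 and letting $n\to\infty$, we see that $F$ splits at most $\rho|U|$ of the sets $S_a$.

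In particular, each edge lies in at most $2\rho$ sets. As $S_a$ meets all $\ell$ sets, we get $|S_a|\ge\ell/(2\rho)\ge k/4$.

Now put each edge inside $U$ into $F$ independently with probability $1-k^{-1/2}$. A set that is hit by $U$ is split with probability at least
$$1-k^{-1/2}-(1-k^{-1/2})^{k/4}=1-o(1).$$
Taking expectations proves the claim. ∎

Applying the claim to the whole vertex set shows that the total mass is $O(k)$. Call $v$ a *center* of $S_a$ if $|S_a\cap\partial v|\ge k^{1/3}$.

**Claim 5.2.** *For every vertex set $X$, the sets with a center in $X$ have total mass at most $|X|+o(k)$.*

*Proof of the claim.* Add each other vertex to $X$ independently with probability $k^{-1/6}$. The resulting set has expected size $|X|+o(k)$. It hits each set with a center in $X$ with probability $1-o(1)$. Now apply Claim 5.1. ∎

Let $U$ contain one vertex of each pair, chosen uniformly and independently. Let $p_a$ be the probability that $U$ hits $S_a$. We bound $p_a$ according to the number of centers.

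Suppose first that $S_a$ has no center. We can greedily choose $\Omega(k^{2/3})$ of its edges such that no two touch a common pair. They lie inside $U$ independently, each with probability $1/4$. Hence $p_a=1-o(1)$.

If $v$ is a center of $S_a$, then the edges in $S_a\cap\partial v$ lead to at least $k^{1/3}/2$ different pairs. So the event that $v\in U$ but $U$ does not hit $S_a$ has probability $o(1)$. This gives the following bounds.

- If $S_a$ has at least two centers, then $p_a\ge\frac34-o(1)$.
- If $S_a$ has exactly one center $v$, then $p_a\ge\frac12-o(1)$.
- If $S_a$ has exactly one center $v$ and contains an edge at $v'$, then $p_a\ge\frac12+\frac14-o(1)$.
- If $S_a$ has exactly one center $v$ and contains an edge avoiding both $v$ and $v'$, then $p_a\ge\frac12+\frac18-o(1)$.

Call $S_a$ *deficient at $v$* if $v$ is its only center and it has no edge at $v'$. All sets that are not deficient satisfy $p_a\ge\frac34-o(1)$. Let $X_1$ consist of the vertices $v$ such that some set is deficient at $v$ but none is deficient at $v'$. Let $X_2$ consist of the vertices $v$ such that there are deficient sets at both $v$ and $v'$. Then $|X_1|+|X_2|/2\le k/2$.

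A set deficient at $v\in X_2$ shares an edge with a set deficient at $v'$. This edge avoids both $v$ and $v'$, so such a set satisfies $p_a\ge\frac58-o(1)$. Since $|U|=k/2$, the two claims yield
$$\frac k2+o(k)\ \ge\ \sum_a\frac{p_a}\rho\ \ge\ \frac34\cdot\frac\ell\rho-\frac{|X_1|}4-\frac{|X_2|}8-o(k)\ \ge\ \frac34\cdot\frac\ell\rho-\frac k8-o(k).$$
Rearranging gives $\ell/\rho\le5k/6+o(k)$. ∎

**Remark 5.3.** A layout fixes which edge tests which pair of clique vertices. The bound above does not cover reductions that vary this assignment and exploit cancellations between the variants. Whether every tournament of order $k$ is as hard to count as a clique of order $k-o(k)$ remains open.

## A On the Rank of Complete Graph Tensors

We prove Theorem 3.3. The result is due to Zhou [Zho26], and the argument is the multi-party form of the polynomial multiplication argument of [Ope26].

The case $t=2$ is trivial, so let $E=S$ consist of $t\ge3$ parties. Let $\Gamma$ be the product of the links $\langle2\rangle_{\{e,e'\}}$ over all pairs. It suffices to show that $\Gamma^{\otimes N}$ has rank at most $2^{(t^2/4+o(1))N}$, since we can then take $N=\lceil\log n\rceil$.

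A *character* is a nonnegative real function $\lambda$ on tensors that is additive under direct sums, multiplicative under products, monotone under restriction, and satisfies $\lambda(\langle r\rangle_E)=r$. Strassen's duality theorem [Str88] (see also [WZ22]) states that
$$\lim_{N\to\infty}\operatorname{rank}(A^{\otimes N})^{1/N}=\max_\lambda\lambda(A).$$

Fix a character $\lambda$. By monotonicity and multiplicativity, there are numbers $\delta_{ee'}\ge0$ with $\lambda(\langle M\rangle_{\{e,e'\}})=M^{\delta_{ee'}}$ for all $M$. Let $\delta$ be their average, so that $\log\lambda(\Gamma)=\binom t2\delta$. We must show that $\delta\le t/(2(t-1))$, and we may assume that $\delta>0$. Define
$$\Phi(A):=\Big(\prod_\pi\lambda(\pi A)\Big)^{1/(\delta\,t!)},$$
where $\pi$ ranges over all permutations of the parties. The function $\Phi$ is multiplicative, monotone, and invariant under these permutations. It satisfies
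$$\Phi(\langle M\rangle_{\{e,e'\}})=M\qquad\text{and}\qquad\Phi(\langle r\rangle_E)=r^{1/\delta}.$$
For $A$ and $B$ as in Lemma 3.2, we have $\langle ND+1\rangle_E\otimes A^{\otimes N}\ge B^{\otimes N}$ for all $N$. Hence $\Phi(A)\ge\Phi(B)$.

**Lemma A.1 (Separation).** *Let $A=A_1+\dots+A_s$. Suppose that the spaces of two parties $Y$ and $Z$ are each a direct sum of $s$ blocks, and that $A_h$ uses only the $h$-th block of both. Then $\Phi(A)\ge\sum_h\Phi(A_h)$.*

*Proof.* Give $Y$ a new index $u'\in\{1-(t-2)s,\dots,s\}$, give $Z$ an index $v\in[s]$, and give every other party $e$ an index $g_e\in[s]$. Let $W$ be the sum of all basis terms with $u'-v+\sum_eg_e=0$. This tensor is one coefficient of a product of $t$ vector-valued Laurent polynomials, so interpolation gives $\langle2ts\rangle_E\ge W$.

In $W\otimes A$, party $Y$ knows the block $h$. It substitutes $u=u'+(t-2)h$ and keeps only the terms with $u\in[s]$. Every remaining term satisfies $\sum_e(g_e-h)=v-u$, and therefore
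$$\sum_e(g_e-h)^2=\sum_eg_e^2+\big(2hu-(t-2)h^2\big)-2hv .$$
Each summand on the right is known to a single party, so we may use these summands as weights. The terms of weight zero are those with $g_e=h$ for all $e$ and $u=v$. They form the tensor $\langle s\rangle_{\{Y,Z\}}\otimes\bigoplus_hA_h$. Thus
$$(2ts)^{1/\delta}\,\Phi(A)\ \ge\ s\,\Phi\Big(\bigoplus_hA_h\Big).\tag{2}$$

Now fix $N_1+\dots+N_s=N$. Restrict $A^{\otimes N}$ to the $M=\binom N{N_1,\dots,N_s}$ block sequences in which each $h$ occurs $N_h$ times. The direct sum of these $M$ blocks is isomorphic to $\langle M\rangle_E\otimes\bigotimes_hA_h^{\otimes N_h}$. Applying (2) to them and cancelling $M^{1/\delta}$ gives
$$(2t)^{1/\delta}\,\Phi(A)^N\ \ge\ M\prod_h\Phi(A_h)^{N_h}.$$
We sum over the at most $(N+1)^s$ choices of $(N_1,\dots,N_s)$, take $N$-th roots, and let $N\to\infty$. ∎

*Proof of Theorem 3.3.* Let $R_a$ be the space of polynomials in $X$ of degree less than $a$. Let $C(a_1,\dots,a_{t-1})$ be the tensor of multiplication on $R_{a_1}\times\dots\times R_{a_{t-1}}$, with the last party holding the product. By interpolation, its rank is at most $\sum_ia_i$.

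Fix $a_2,\dots,a_{t-1}$, and put $D:=\sum_{i\ge2}(a_i-1)$. Write $C_b:=C(b,a_2,\dots,a_{t-1})$ and $f(b):=\Phi(C_b)$. Let $Y$ be the first party and $Z$ the last one.

*Concavity.* We show that $2f(b)\ge f(b-1)+f(b+1)$ for $b\ge2$. The tensor $C_b\otimes\langle2\rangle_{\{Y,Z\}}$ multiplies a pair in $R_b^2$ by the other inputs, which gives a pair in $R_{b+D}^2$. The map $(u_0,u_1)\mapsto u_0+Xu_1$ commutes with this multiplication. On $R_b^2$, it has image $R_{b+1}$ and kernel $\{(Xu,-u):u\in R_{b-1}\}$, and similarly on $R_{b+D}^2$.

In bases adapted to the two kernels, the tensor is therefore block triangular with diagonal blocks $C_{b-1}$ and $C_{b+1}$. We remove the off-diagonal block by giving the complement of the kernel weight $1$ at $Y$ and weight $-1$ at $Z$. Lemma A.1 then gives the inequality.

*Tripling.* We show that $f(3b+D)\ge3f(b)$. In $C_{3b+D}$, divide the exponents of $X$ at the two parties into the blocks
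$$\begin{aligned}Y&:\ [0,b),\quad[b,\,2b+D),\quad[2b+D,\,3b+D),\\ Z&:\ [0,\,b+D),\quad[b+D,\,2b+D),\quad[2b+D,\,3b+2D).\end{aligned}$$
Every off-diagonal term uses the middle block at $Y$ and an outer block at $Z$. We remove these terms by giving the middle block weight $1$ at $Y$ and weight $-1$ at $Z$. The two outer diagonal blocks are copies of $C_b$. After reversing the exponents at $Y$ and $Z$, the middle block is $C_b$ with these two parties interchanged. Lemma A.1 again gives the inequality.

*Growth.* The two inequalities imply
$$f(b+1)-f(b)\ \ge\ \frac{f(3b+D)-f(b)}{2b+D}\ \ge\ \frac{2f(b)}{2b+D}.$$
By symmetry, the same bound holds in each of the $t-1$ arguments. Raise the arguments of $C(a,\dots,a)$ to $a+1$ one at a time. In every step we have $2b+D\le ta$, so $\Phi$ grows by a factor of at least $1+2/(ta)$. As $\Phi(C(1,\dots,1))=1$, we obtain
$$(ta)^{1/\delta}\ \ge\ \Phi(C(a,\dots,a))\ \ge\ \prod_{j=1}^{a-1}\Big(1+\frac2{tj}\Big)^{t-1}=\Omega\big(a^{2(t-1)/t}\big).$$
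Letting $a\to\infty$ gives $\delta\le t/(2(t-1))$. Hence $\lambda(\Gamma)\le2^{t^2/4}$ for every character $\lambda$, and duality completes the proof. ∎
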